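\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone}
\newcommand{\st}{\mathrm{st}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\up}[2]{{}^{#1}{#2}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rF}{\mathsf{F}}

\title[Centrality of $\mathrm K_2$ for Chevalley groups]
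{Centrality of $\mathrm K_2$ for Chevalley groups:\\ working modulo the center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steinberg group, $\mathrm K_2$-functor, central extension, crossed module}

\begin{document}

\begin{abstract}
We give a short proof that $\K_2(\Phi,R)$ is central in $\St(\Phi,R)$ for every
commutative ring $R$ and every irreducible root system $\Phi$ of rank $\geq3$.
The proof treats all types at once and uses neither pro-groups nor identities
between structure constants. With one additional argument we also recover the
crossed module structure on $\St(\Phi,R)\to\GG_{\mathrm{sc}}(\Phi,R)$, again in
all types.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that the unstable
$\K_2$-functor of a Chevalley group is central. We show that the laborious step
of the known localization proofs, the exact elimination of a root from the
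Steinberg presentation, is not needed for this.

We first recall the setting and the history. The Steinberg group $\St(\Phi,R)$ is
defined by the elementary relations between the root unipotents of the simply
connected Chevalley group $\GG_{\mathrm{sc}}(\Phi,R)$. The natural homomorphism
\[\st\colon\St(\Phi,R)\to\GG_{\mathrm{sc}}(\Phi,R)\]
has image $\E_{\mathrm{sc}}(\Phi,R)$ and kernel $\K_2(\Phi,R)$. For local rings
the kernel is central by the work of M.~Stein~\cite{Ste73}. For arbitrary
commutative rings centrality was proved by W.~van der Kallen~\cite{vdK} in type
$\rA_{\geq3}$, and by A.~Lavrenov and S.~Sinchuk~\cite{Lav,Sin,LS} in types
$\rC$, $\rD$, $\rE$. It can fail in rank $2$, as M.~Wendt showed~\cite{Wendt}.
E.~Voronetsky introduced Steinberg pro-groups in~\cite{Vor1} and used them to
settle type $\rB$ in~\cite{Vor2}. Lavrenov, Sinchuk and Voronetsky~\cite{LSV}
then treated $\rF_4$ together with the simply laced types, and so completed the
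proof of the following result.

\begin{theorem*}
For every commutative ring $R$ and every reduced irreducible root system $\Phi$
of rank $\geq3$, the group $\K_2(\Phi,R)$ lies in the center of $\St(\Phi,R)$.
\end{theorem*}

A later proof~\cite{Vor4} covers all types, and isotropic reductive groups as
well. It works with group objects in a completion of a category of presheaves and
again relies on exact root elimination.

Our proof of the theorem occupies Sections~\ref{sec:prelim}--\ref{sec:main}.
Apart from basic facts on root systems and root unipotents, it quotes only Stein's
description of $\K_2$ of a local ring. The paper~\cite{LSV} also shows, for $\Phi$
not of type $\rB$ or $\rC$, that $\st$ is a crossed module. In
Section~\ref{sec:crossed} we prove this stronger statement for all $\Phi$ of rank
$\geq3$. That section does inspect the root systems of rank $3$, but it is not
used in the proof of centrality.

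Let us describe the ideas. Given $g\in\K_2(\Phi,R)$ and a maximal ideal $M$, we
have to find $s\notin M$ such that $g$ commutes with $x_\beta(sR)$. The strategy
of~\cite{LSV} is to let $\St(\Phi,R_M)$ act on a Steinberg group of ``highly
divisible'' elements. The commutator formula says how $x_\alpha(a)$ should act on
every root subgroup except the one for $-\alpha$. One therefore removes $-\alpha$
from the presentation, and has to prove that the group has not changed. This is
where the long calculations occur.

We make two changes. The main one is to prove only that removing a root replaces
the group by a \emph{central extension} of it (Theorem~\ref{thm:elim}). This takes
no calculation, because every identity involved lies in a unipotent subgroup and
can be read off in the Chevalley group. We then obtain an action only on the
quotient by the center. That is enough, since an automorphism of a perfect group
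is determined by its action modulo the center. The second change is to replace the
pro-ring of~\cite{LSV} by the ordinary non-unital ring of polynomials in the
positive rational powers of a variable. All our groups are then ordinary groups.

Several ingredients are borrowed. The localization strategy, the omission of a
root, and generation by the roots outside a plane come from~\cite{Vor1,Vor2,LSV}.
Our choice of omitted relations is that of~\cite{Vor3}. Steinberg groups of
non-unital rings with enough factorizations are studied in~\cite{Vor5}.
Lemma~\ref{lem:dilation} adapts a device of M.~Tulenbaev~\cite{Tul}. Testing
centrality on unipotent radicals is the idea of the classical proof for the stable
$\K_2$, see~\cite[\S5]{Mil}. What appears to be new is that elimination up to a
central extension suffices, together with the proof of it given here.

\section{Preliminaries}\label{sec:prelim}

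Rings are commutative and unital, and a \emph{rng} is a commutative ring that may
lack a unit. If a rng $I$ is an algebra over a ring $A$, then $A\oplus I$ is a
ring in which $I$ is an ideal. We write $\up xy=xyx^{-1}$ and
$[x,y]=xyx^{-1}y^{-1}$, and $Z(H)$ is the center of a group $H$.

\subsection{Convex sets of roots}
We fix a reduced irreducible root system $\Phi$ of rank $\geq3$ spanning a
Euclidean space $V$, and drop $\Phi$ from the notation. A \emph{plane} is a
two-dimensional subspace of $V$. If a plane contains two linearly independent
non-orthogonal roots, then its roots form a system of type $\rA_2$ or $\rB_2$.

Let $\cone(\beta_1,\dots,\beta_n)$ denote the set of \emph{roots} that are
non-negative real combinations of $\beta_1,\dots,\beta_n$. For $\beta\neq\pm\delta$
put
\[(\delta,\beta]=\cone(\delta,\beta)\setminus\{\delta\}.\]
A set of roots is \emph{convex} if it is the intersection of $\Phi$ with a convex
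cone not containing $0$. Such a set is closed and lies in an open half-space. The
following sets are convex:
\begin{itemize}
\item $\cone(\beta_1,\dots,\beta_n)$, if no non-trivial non-negative combination
of the $\beta_i$ is zero;
\item $\cone(\beta_1,\dots,\beta_n)\setminus\{\beta_1\}$, if the $\beta_i$ are
linearly independent roots;
\item $\Sigma(P,\beta)=\Phi\cap(P+\RR_{>0}\beta)$, for a plane $P$ and a root
$\beta\notin P$.
\end{itemize}

\subsection{Steinberg groups}
For a rng $I$, the group $\St(I)$ has generators $x_\beta(b)$, where
$\beta\in\Phi$ and $b\in I$, and relations
\begin{align}
x_\beta(b)\,x_\beta(c)&=x_\beta(b+c),\tag{R1}\label{R1}\\
[x_\beta(b),x_\gamma(c)]&=
\prod_{\substack{i,j>0\\ i\beta+j\gamma\in\Phi}}
x_{i\beta+j\gamma}(N^{ij}_{\beta\gamma}\,b^ic^j),\qquad\beta\neq\pm\gamma.
\tag{R2}\label{R2}
\end{align}
We need one property of the integers $N^{ij}_{\beta\gamma}$, see
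e.\,g.~\cite{VP}. If $\beta,\gamma$ is a base of the roots in a plane of type
$\rA_2$ or $\rB_2$, then every non-simple positive root of that plane occurs
in~\eqref{R2}, with a coefficient $\pm bc$, $\pm b^2c$ or $\pm bc^2$.

Write $\GG=\GG_{\mathrm{sc}}(\Phi,-)$. If $I$ is an ideal of a ring $C$, the root
unipotents $t_\beta(b)\in\GG(C)$ satisfy \eqref{R1} and~\eqref{R2}, so there is a
homomorphism $\St(I)\to\GG(C)$. The next standard lemma takes the place of all
commutator calculations.

\begin{lemma}\label{lem:unip}
Let $\Sigma$ be convex and let $\Gamma\to\GG(C)$ be a homomorphism. Suppose that
elements $x_\beta(b)\in\Gamma$, for $\beta\in\Sigma$ and $b\in I$, map to
$t_\beta(b)$ and satisfy \eqref{R1} and~\eqref{R2} for $\beta,\gamma\in\Sigma$.
Then the subgroup $U_\Sigma$ that they generate embeds in $\GG(C)$.
\end{lemma}
\begin{proof}
Order $\Sigma$ by height in a positive system containing it. The relations bring
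any word to the form $\prod_{\beta\in\Sigma}x_\beta(b_\beta)$, and the
coefficients $b_\beta$ are determined by the product
$\prod t_\beta(b_\beta)\in\GG(C)$.
\end{proof}

We write $U(P,\beta)$ for $U_{\Sigma(P,\beta)}$. We shall also use the following
theorem of Stein~\cite[Theorem~2.13]{Ste73}: \emph{if $A$ is a local ring, then
$\K_2(A)$ is generated by the Steinberg symbols $\{u,v\}_\alpha$,
$u,v\in A^\times$}. All that matters here is that each symbol is a word in
$x_\alpha(A)$ and $x_{-\alpha}(A)$ for a single root $\alpha$.

\subsection{Fractional powers}
Call a rng \emph{factorizable} if each of its elements has the form $b^2c$, and
hence also the form $bc$. Every ring is factorizable. For a ring $C$, so is the
$C$-algebra
\[I(C)=\bigoplus_{q\in\mathbb Q_{>0}}C\,\tau^q,\qquad\tau^q\tau^{q'}=\tau^{q+q'},\]
because each element lies in $\tau^qI(C)$ for all sufficiently small $q>0$.

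\begin{lemma}\label{lem:dilation}
Let $S$ be a multiplicative subset of a ring $R$, and put $B=R\oplus I(S^{-1}R)$.
If $h(T)\in\St(R[T])$ satisfies $h(\tau)=1$ in $\St(B)$, then $h(s)=1$ in $\St(R)$
for some $s\in S$.
\end{lemma}
\begin{proof}
The functor $\St$ commutes with filtered colimits. So $h(\tau)=1$ holds already
over the subring $B_n=R\oplus\bigoplus_{k\geq1}S^{-1}R\,\tau^{k/n}$, for some $n$.
This subring is a filtered colimit of copies of $R[u]$ indexed by $S$. The copy
with index $s$ maps to the copy with index $ss'$ by $u\mapsto s'u$, and to $B_n$
by $u\mapsto\tau^{1/n}/s$. The element $h(u^n)$ over the copy with index $1$ maps
to $h(\tau)=1$. Hence $h(s^nu^n)=1$ in $\St(R[u])$ for some $s\in S$. Now put
$u=1$.
\end{proof}

\subsection{Perfect groups}
\begin{lemma}\label{lem:perfect}
Let $H$ be a perfect group.
\begin{enumerate}
\item[(a)] Two homomorphisms $f,f'\colon H\to H'$ that agree modulo $Z(H')$ are
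equal.
\item[(b)] A central extension $\pi\colon\Gamma\to H$ induces an isomorphism
$\Gamma/Z(\Gamma)\cong H/Z(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the map $h\mapsto f(h)^{-1}f'(h)$ is a homomorphism to an abelian group,
so it is trivial. In (b), suppose that $\pi(z)$ is central. Then $g\mapsto[z,g]$
is a homomorphism $\Gamma\to\Ker\pi$ that factors through $H$. It is therefore
trivial, and $z$ is central.
\end{proof}

\section{Elimination of a root up to the center}\label{sec:elim}

In this section and the next, $A$ is a ring, $I$ is a factorizable $A$-algebra,
and $G=\GG(A\oplus I)$.

\begin{lemma}\label{lem:decomp}
Let $\gamma$ be a root in a plane $P$. There are roots $\gamma_1,\gamma_2\notin P$
with $\cone(\gamma_1,\gamma_2)\cap P=\{\gamma\}$ such that the relation~\eqref{R2}
for $\gamma_1,\gamma_2$ expresses every $x_\gamma(c)$, $c\in I$, as a word in the
$x_\nu(I)$ with $\nu\in\cone(\gamma_1,\gamma_2)\setminus P$.
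\end{lemma}
\begin{proof}
Let $V'$ be the span of the roots not orthogonal to $\gamma$. The reflection in a
root $\nu\perp\gamma$ preserves $V'$, so $\nu\in V'$ or $\nu\perp V'$. As $\Phi$
is irreducible, $V'=V$. Since the rank is at least $3$, some root $\beta\notin P$
is not orthogonal to $\gamma$. The plane spanned by $\beta$ and $\gamma$ has type
$\rA_2$ or $\rB_2$ and meets $P$ in $\RR\gamma$. Choose a base
$\gamma_1,\gamma_2$ of its roots for which $\gamma$ is positive and not simple.
Because $I$ is factorizable, the coefficient of $x_\gamma$ in~\eqref{R2} takes
every value in $I$.
\end{proof}

\begin{lemma}\label{lem:st-perfect}
The group $\St(I)$ is perfect.
\end{lemma}
\begin{proof}
The Dynkin diagram has a simple edge, so all roots $\gamma$ of some length lie in
planes of type $\rA_2$. For these roots $x_\gamma(I)$ consists of commutators. A
root $\gamma$ of any other length is a non-simple positive root in a plane of type
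$\rB_2$, and the second non-simple positive root there has the first length. So
the relation~\eqref{R2} for the base kills $x_\gamma(I)$ in the abelianization.
\end{proof}

\begin{df}
For a root $\delta$, let $\Gamma_\delta$ be the group with generators $x_\beta(b)$,
where $\beta\neq\delta$ and $b\in I$, subject to~\eqref{R1} and to those
relations~\eqref{R2} for which $\delta\notin\cone(\beta,\gamma)$. Let
$\pi\colon\Gamma_\delta\to\St(I)$ be the natural homomorphism.
\end{df}

Lemma~\ref{lem:unip} applies in $\Gamma_\delta$ to every convex set that does not
contain $\delta$. For any plane $P\ni\delta$ we therefore have the following.
\begin{enumerate}
\item[(P1)] For each root $\beta\notin P$, the subgroup
$U(P,\beta)\leq\Gamma_\delta$ embeds in $G$. It is normalized by $x_\gamma(I)$ for
all roots $\gamma\in P\setminus\{\delta\}$.
\item[(P2)] These subgroups generate $\Gamma_\delta$, and $\pi$ is surjective.
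\end{enumerate}
Indeed, (P1) uses only relations that are present in $\Gamma_\delta$, and (P2)
follows from Lemma~\ref{lem:decomp}. The relation used there for
$\gamma\neq\delta$ is present in $\Gamma_\delta$, because
$\cone(\gamma_1,\gamma_2)\cap P=\{\gamma\}$.

\begin{lemma}\label{lem:lift}
Each $x_\delta(c)\in\St(I)$ has a preimage $y\in\Gamma_\delta$ such that
\begin{equation}\label{eq:lift}
\up{y^{\pm1}}{x_\beta(b)}\in U_{(\delta,\beta]}
\qquad\text{for all }\beta\neq\pm\delta,\ b\in I.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:decomp} there are a plane $Q\ni\delta$ and a preimage $y$ that
is a word in the $x_\nu(I)$ with $\nu\in Q\setminus\{\delta\}$. We
prove~\eqref{eq:lift} for $y$; the same argument applies to $y^{-1}$.

The image of $\up y{x_\beta(b)}$ in $G$ is $\up{t_\delta(c)}{t_\beta(b)}$, which
lies in the image of $U_{(\delta,\beta]}$. By Lemma~\ref{lem:unip} it is thus
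enough to find a convex set $\Sigma$ with
\[\delta\notin\Sigma,\qquad(\delta,\beta]\subseteq\Sigma,\qquad
\up y{x_\beta(b)}\in U_\Sigma.\]
If $\beta\notin Q$, then $\Sigma=\Sigma(Q,\beta)$ works by (P1).

If $\beta\in Q$, apply Lemma~\ref{lem:decomp} to $\beta$ and $Q$. It writes
$x_\beta(b)$ in $\Gamma_\delta$ as a word in the $x_\nu(I)$ with
$\nu\in\cone(\beta_1,\beta_2)\setminus Q$. The span of $\beta_1,\beta_2$ meets $Q$
in $\RR\beta$, so $\delta,\beta_1,\beta_2$ are linearly independent. Hence
$\Sigma=\cone(\delta,\beta_1,\beta_2)\setminus\{\delta\}$ is convex. It contains
$(\delta,\beta]$ and all the sets $(\delta,\nu]$. By the case already proved, $y$
conjugates each letter of the word into $U_\Sigma$.
\end{proof}

\begin{theorem}\label{thm:elim}
The homomorphism $\pi\colon\Gamma_\delta\to\St(I)$ is a central extension.
\end{theorem}
\begin{proof}
For each $c\in I$ choose a preimage $y(c)$ of $x_\delta(c)$ as in
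Lemma~\ref{lem:lift}. Take a defining relator of $\St(I)$ that was omitted from
$\Gamma_\delta$. All of its roots lie in one plane $P\ni\delta$. Replace each
letter $x_\delta(c)$ by $y(c)$, and call the result $w\in\Gamma_\delta$.

By (P1) and~\eqref{eq:lift}, the element $w$ normalizes every $U(P,\beta)$. These
subgroups embed in $G$, where $w$ becomes trivial, so $w$ centralizes them. By
(P2), $w$ is central.

It follows that $x_\delta(c)\mapsto y(c)$ and $x_\beta(b)\mapsto x_\beta(b)$, for
$\beta\neq\delta$, define a homomorphism
$\St(I)\to\Gamma_\delta/Z(\Gamma_\delta)$. Its composite with $\pi$ is the
quotient map, so $\Ker\pi\leq Z(\Gamma_\delta)$.
\end{proof}

\section{The action of $\St(A)$ modulo the center}\label{sec:action}

Put $\overline{\St}(I)=\St(I)/Z(\St(I))$. By Theorem~\ref{thm:elim} and
Lemmas~\ref{lem:st-perfect} and~\ref{lem:perfect}(b), this group is identified
with $\Gamma_\delta/Z(\Gamma_\delta)$ for every root $\delta$.

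\begin{prop}\label{prop:action}
The group $\St(A)$ acts on $\overline{\St}(I)$ by automorphisms in such a way that
\begin{equation}\label{eq:action}
\up{x_\alpha(a)}{x_\beta(b)}=
\Bigl(\prod_{\substack{i,j>0\\ i\alpha+j\beta\in\Phi}}
x_{i\alpha+j\beta}(N^{ij}_{\alpha\beta}\,a^ib^j)\Bigr)\,x_\beta(b)
\qquad\text{for }\beta\neq-\alpha.
\end{equation}
If $A$ is local, then $\K_2(A)$ acts trivially.
\end{prop}
\begin{proof}
Fix $\alpha$ and $a\in A$, and put $\delta=-\alpha$. Send each generator
$x_\beta(b)$ of $\Gamma_\delta$ to the right-hand side of~\eqref{eq:action}. This
is an element of $U_{\cone(\alpha,\beta)}$ whose image in $G$ is
$\up{t_\alpha(a)}{t_\beta(b)}$.

Consider a defining relator of $\Gamma_\delta$, belonging to roots $\beta,\gamma$,
where $\beta=\gamma$ for~\eqref{R1}. Since $-\alpha\notin\cone(\beta,\gamma)$, no
non-trivial non-negative combination of $\alpha,\beta,\gamma$ is zero. So
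$\Sigma=\cone(\alpha,\beta,\gamma)$ is convex and does not contain $\delta$. The
relator is sent to an element of $U_\Sigma$ with trivial image in $G$, that is, to
$1$. We obtain an endomorphism $\theta_\alpha(a)$ of $\Gamma_\delta$.
Lemma~\ref{lem:unip} also gives
$\theta_\alpha(a)\theta_\alpha(a')=\theta_\alpha(a+a')$ on generators, and
$\theta_\alpha(0)$ is the identity. Hence $\theta_\alpha(a)$ is an automorphism,
and it descends to $\overline{\St}(I)$.

Now let $w$ be a word in symbols $x_\alpha(a)$, $a\in A$, whose roots all lie in
one plane $P$ and whose value in $\GG(A)$ is $1$. We claim that the corresponding
product of the $\theta_\alpha(a)$ is the identity of $\overline{\St}(I)$. For
$\beta\notin P$, identify $U(P,\beta)$ with its image in $G$.
By~\eqref{eq:action}, the homomorphism $U(P,\beta)\to\overline{\St}(I)$
intertwines conjugation by $t_\alpha(a)$ with $\theta_\alpha(a)$, for all
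$\alpha\in P$. So $w$ fixes its image pointwise. These images generate
$\overline{\St}(I)$ by Lemma~\ref{lem:decomp}, which proves the claim.

The claim applies to the defining relators of $\St(A)$, and this gives the action.
It also applies to the Steinberg symbols, which generate $\K_2(A)$ when $A$ is
local.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{theorem}\label{thm:main}
For every ring $R$, the subgroup $\K_2(R)$ is central in $\St(R)$.
\end{theorem}
\begin{proof}
Fix $g\in\K_2(R)$ and a root $\beta$. We must show that the ideal
\[\mathfrak a=\{a\in R\mid[g,x_\beta(ar)]=1\text{ for all }r\in R\}\]
is all of $R$. Let $M$ be a maximal ideal, and put
\[A=R_M,\qquad I=I(A[X]),\qquad B=R[X]\oplus I.\]
Let $N$ be the image of $\St(I)$ in $\St(B)$. It is perfect by
Lemma~\ref{lem:st-perfect}.

For each $\alpha$, the group $N$ is generated by the $x_\gamma(I)$ with
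$\gamma\neq-\alpha$, by Lemma~\ref{lem:decomp}. Conjugation by $x_\alpha(r)$,
$r\in R$, acts on these generators by the formula~\eqref{eq:action} with
$a=r/1\in A$. So $\St(R)$ normalizes $N$, and the surjection
\[\overline{\St}(I)\to N/Z(N)\]
is $\St(R)$-equivariant, where $\St(R)$ acts on the left-hand side through
$\St(A)$.

The image of $g$ in $\St(A)$ lies in $\K_2(A)$. By Proposition~\ref{prop:action},
$g$ acts trivially on $N/Z(N)$. By Lemma~\ref{lem:perfect}(a) it acts trivially on
$N$. In particular,
\[[g,x_\beta(X\tau)]=1\quad\text{in }\St(B).\]
Apply Lemma~\ref{lem:dilation} to the ring $R[X]$, the set $S=R\setminus M$ and
the element $h(T)=[g,x_\beta(XT)]$. It gives $s\in R\setminus M$ with
$[g,x_\beta(Xs)]=1$ in $\St(R[X])$. Specializing $X$ shows that
$s\in\mathfrak a$. Thus $\mathfrak a$ lies in no maximal ideal.
\end{proof}

\section{The crossed module}\label{sec:crossed}

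To lift the action of $\GG(R)$ we need to know that $\pi$ is bijective for the
rngs $I(C)$. This is the analogue of~\cite[Theorem~1]{LSV}.
Theorem~\ref{thm:elim} lets us prove it by looking at normalizers, without keeping
track of signs.

\subsection{Exact elimination}
\begin{prop}\label{prop:exact}
If $I=I(C)$ for a ring $C$, then $\pi\colon\Gamma_\delta\to\St(I)$ is an
isomorphism.
\end{prop}
\begin{proof}
Let $L=\pi^{-1}(x_\delta(I))$. By Theorem~\ref{thm:elim}, every $y\in L$
satisfies~\eqref{eq:lift}. So, by Lemma~\ref{lem:unip}, it satisfies~\eqref{R2}
with each $x_\beta(b)$, $\beta\neq\pm\delta$, in the role of $\pi(y)$. Call a
convex set $\Sigma\not\ni\delta$ \emph{admissible} if $\Sigma\cup\{\delta\}$ is
convex too. Then $L$ normalizes $U_\Sigma$. Comparing images in $G$ shows that
$L\cap U_\Sigma=1$, so $LU_\Sigma$ is a semidirect product.

Call $\beta\neq\delta$ a \emph{neighbor} if it forms an acute angle with $\delta$,
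and let $\beta^*$ be the image of $\delta$ under the reflection in $\beta$. Then
$\beta,\beta^*$ is a base of the roots in their plane. In angular order,
$\cone(\beta,\beta^*)$ is $\{\beta,\delta,\beta^*\}$ in type $\rA_2$ and
$\{\beta,\delta,\beta^\circ,\beta^*\}$ in type $\rB_2$, which defines
$\beta^\circ$. The pairs of roots different from $\delta$ whose
relation~\eqref{R2} was omitted are exactly the pairs $\{\beta,\beta^*\}$ and
$\{\beta,\beta^\circ\}$. We call them \emph{critical}.

For a neighbor $\beta$ and $b\in I$, let $Y_\beta(b)\leq L$ be the image of the
homomorphism
\[I\longrightarrow LU_{(\delta,\beta^*]}\longrightarrow L,\]
where the first map is $c\mapsto\up{x_\beta(b)}{x_{\beta^*}(c)}$ and the second is
the projection. Its composite with $\pi$ is $c\mapsto x_\delta(\pm b^mc)$, where
$\delta=\beta^*+m\beta$.

\emph{Step 1: moving a neighbor.}
Suppose that the roots in a three-dimensional subspace form an irreducible system.
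In standard coordinates they are the $\pm e_i\pm e_j$ (type $\rA_3=\rD_3$),
possibly together with the $\pm ke_i$, where $k=1$ for $\rB_3$ and $k=2$ for
$\rC_3$. Consider the following configurations, in which $\beta'=\beta+\mu$.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type}&\delta&\beta&\mu&\beta'&\beta^*&\beta'^*\\ \hline
\rD_3,\rB_3&e_1+e_2&e_2+e_3&e_1-e_2&e_1+e_3&e_1-e_3&e_2-e_3\\
\rC_3&e_1+e_2&e_1-e_3&2e_3&e_1+e_3&e_2+e_3&e_2-e_3\\
\rB_3,\rC_3&ke_1&e_1-e_2&e_2-e_3&e_1-e_3&ke_2&ke_3
\end{array}
\]
We claim that for all $b,c\in I$
\begin{equation}\label{eq:move}
Y_{\beta'}(bc)\subseteq Y_\beta(b)\qquad\text{and}\qquad
Y_\beta(bc)\subseteq Y_{\beta'}(b).
\end{equation}
The reflection in $\mu$ fixes $\delta$ and exchanges $\beta$ with $\beta'$, so it
is enough to prove the first inclusion.

In each row $x_\beta(b)$ commutes with $x_{\beta'^*}(d)$, and
$\up{x_\mu(-c)}{x_\beta(b)}=x_{\beta'}(\pm bc)\,z\,x_\beta(b)$. Here $z=1$, except
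in the second row, where $z\in x_{2e_1}(I)$ also commutes with $x_{\beta'^*}(d)$.
Therefore
\begin{equation}\label{eq:three}
\up{x_{\beta'}(\pm bc)}{x_{\beta'^*}(d)}
=\up{x_\mu(-c)\,x_\beta(b)\,x_\mu(c)}{x_{\beta'^*}(d)}.
\end{equation}
Take the admissible set
$\Sigma=\cone(\delta,\beta^*,\beta'^*)\setminus\{\delta\}$, and perform the three
conjugations on the right in turn. The first gives an element of
$U_{\cone(\beta^*,\beta'^*)}$. The only root of that cone forming a critical pair
with $\beta$ is $\beta^*$, so the second gives an element of $Y_\beta(b)U_\Sigma$.
The third preserves this group, because $x_\mu(I)$ centralizes $L$ and normalizes
$U_\Sigma$. Projecting~\eqref{eq:three} to $L$ proves the claim.

\emph{Step 2: the missing root subgroup.}
Fix a neighbor $\beta_0$, at the angle $\pi/3$ to $\delta$ if there is one. In
that case add to the plane of $\delta,\beta_0$ a root outside it that is not
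orthogonal to $\delta$. Then $\beta_0$ is the root $\beta$ of the first or second
row, in suitable coordinates. If there is no such neighbor, then $\Phi$ is
$\rB_\ell$ or $\rC_\ell$ and we may take $\delta=ke_1$. The neighbors are then the
$e_1\pm e_j$, and the third row applies.

In both cases~\eqref{eq:move} gives $Y_{\beta_0}(bcc')\subseteq Y_{\beta_0}(b)$.
So the groups $Y_{\beta_0}(\tau^q)$ increase as $q\to0$, and their union $Y$
contains every $Y_{\beta_0}(b)$. Since $\tau^q$ is not a zero divisor, $\pi$ maps
$Y_{\beta_0}(\tau^q)$ bijectively onto $x_\delta(\tau^{mq}I)$. Hence it maps $Y$
bijectively onto $x_\delta(I)$, and $YU_\Sigma$ embeds in $G$ for every admissible
$\Sigma$.

Call a critical pair \emph{good} if its relations~\eqref{R2} hold with $Y$ in the
role of $x_\delta(I)$. By the embedding just noted, a critical pair
$\{\beta,\gamma\}$ with $\beta$ a neighbor is good as soon as $x_\beta(I)$
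conjugates $x_\gamma(I)$ into $YU_\Sigma$ for some admissible $\Sigma\ni\gamma$.
In particular, $\{\beta,\beta^*\}$ is good if and only if $Y_\beta(b)\subseteq Y$
for all $b$. Thus $\{\beta_0,\beta_0^*\}$ is good, and by~\eqref{eq:move} the
pairs $\{\beta,\beta^*\}$ and $\{\beta',\beta'^*\}$ of a row are good
simultaneously.

If all critical pairs are good, then $Y$ and the $x_\beta(I)$, $\beta\neq\delta$,
satisfy all the relations of $\St(I)$. This gives a left inverse of $\pi$ and
finishes the proof.

\emph{Step 3: all critical pairs are good.}
Suppose first that no neighbor is at the angle $\pi/3$. The third row links
$e_1\pm e_i$ to $e_1\pm e_j$ for $i\neq j$ and all signs. So all pairs
$\{\beta,\beta^*\}$ are good. Conjugation by $x_\beta(b)$ then maps $Y$,
$x_{\beta^*}(c)$ and $\up{x_\beta(b')}{x_{\beta^*}(c)}$ into
$YU_{(\delta,\beta^*]}$, the last one by~\eqref{R1}. But
\[\up{x_\beta(b')}{x_{\beta^*}(c)}\in
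Y\,x_{\beta^\circ}(\pm b'c^j)\,x_{\beta^*}(c),\qquad j\in\{1,2\}.\]
So it maps $x_{\beta^\circ}(I)$ into the same group, and $\{\beta,\beta^\circ\}$
is good.

Suppose now that $\beta_0$ is at the angle $\pi/3$. Any other critical pair spans,
together with $\beta_0$, an irreducible system of rank $3$, in which we may take
$\delta=e_1+e_2$. Its critical pairs of type $\rA_2$ are $\{e_1+e_3,e_2-e_3\}$ and
$\{e_1-e_3,e_2+e_3\}$. One of them is $\{\beta_0,\beta_0^*\}$, so both are good by
the first or second row. In types $\rB_3$ and $\rC_3$ there remain the pairs
\[\{ke_2,\,ke_1\},\qquad\{ke_2,\,e_1-e_2\},\qquad\{ke_1,\,e_2-e_1\}.\]
Take the admissible set $\Sigma=\{ke_1,\,e_1-e_2,\,e_1+e_3,\,e_1-e_3\}$. The group
$YU_\Sigma$ is normalized by $x_{e_2\pm e_3}(I)$ and $x_{ke_3}(I)$, since the only
critical pairs involved are the two good ones. These subgroups generate a group
containing $x_{ke_2}(I)$, by~\eqref{R2} for $e_2-e_3$ and $ke_3$. Hence the first
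two remaining pairs are good. The third follows by exchanging $e_1$ and $e_2$.
\end{proof}

\begin{corollary}\label{cor:excision}
Let $D\to C$ be a ring homomorphism and $I=I(C)$. Then $\St(I)$ maps
isomorphically onto the kernel of $\St(D\oplus I)\to\St(D)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:exact}, the proof of Proposition~\ref{prop:action} now
gives an action of $\St(D)$ on $\St(I)$ itself, satisfying~\eqref{eq:action}. So
there is a natural homomorphism $\St(I)\rtimes\St(D)\to\St(D\oplus I)$. Its
inverse sends $x_\alpha(a+b)$ to $x_\alpha(b)\,x_\alpha(a)$, for $a\in D$ and
$b\in I$. This assignment respects the relations: a relator for $\alpha,\beta$
goes into $U_\Sigma(I)\rtimes U_\Sigma(D)$ with $\Sigma=\cone(\alpha,\beta)$, and
that group embeds in $\GG(D\oplus I)$.
\end{proof}

\subsection{The local-global principle}
The following statement is the $\K_2$-analogue of the Quillen--Suslin principle,
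and we deduce it by the usual patching argument. For earlier proofs in various
types see~\cite{Tul,Sin,LS,Lav2}.

\begin{lemma}\label{lem:lgp}
Let $h(T)\in\St(R[T])$ satisfy $h(0)=1$. If $h$ is trivial in $\St(R_M[T])$ for
every maximal ideal $M$ of $R$, then $h=1$.
\end{lemma}
\begin{proof}
Put $D=R[T,X]$. The elements $a\in R$ with $h(T+aX)=h(T)$ in $\St(D)$ form an
ideal, as one sees by substituting for $T$ and $X$. Given $M$, put $C=R_M[T,X]$
and $I=I(C)$. The element
\[h(T+\tau X)\,h(T)^{-1}\in\St(D\oplus I)\]
is trivial in $\St(D)$, so it comes from $\St(I)$ by
Corollary~\ref{cor:excision}. It is also trivial in $\St(C\oplus I)$, into which
$\St(I)$ embeds by the same corollary. Hence it is trivial. By
Lemma~\ref{lem:dilation}, our ideal is not contained in $M$. So it contains $1$,
that is, $h(T+X)=h(T)$. Now put $T=0$.
\end{proof}

\subsection{The action of the Chevalley group}
We use two more classical results. The group $\E_{\mathrm{sc}}(\Phi,R)$ is normal
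in $\GG(R)$ for every ring $R$ by G.~Taddei's theorem~\cite{Ta86}, and it equals
$\GG(R)$ when $R$ is local~\cite[Proposition~1.6]{Abe}.

\begin{theorem}\label{thm:crossed}
For every ring $R$ there is a unique action of $\GG(R)$ on $\St(R)$ that makes
$\st$ a crossed module, that is, such that $\st(\up gh)=g\,\st(h)\,g^{-1}$ and
$\up{\st(h)}{h'}=hh'h^{-1}$ for all $g\in\GG(R)$ and $h,h'\in\St(R)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:perfect}(a), at most one endomorphism
of $\St(R)$ covers conjugation by a given $g\in\GG(R)$. So it suffices to
construct such an endomorphism for each $g$. Uniqueness then gives the action
axioms and the second identity.

For each root $\alpha$ write $x_\alpha(X)=\prod_i[p_i,q_i]$ in the perfect group
$\St(\ZZ[X])$. By Taddei's theorem, $\up g{\st(p_i)}$ and $\up g{\st(q_i)}$ have
preimages $p_i',q_i'\in\St(R[X])$. Put
\[z_\alpha(X)=\prod_i[p_i',q_i'],\qquad
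y_\alpha(X)=z_\alpha(X)\,z_\alpha(0)^{-1}.\]
Then $y_\alpha(X)$ lies over $\up g{t_\alpha(X)}$, and $y_\alpha(0)=1$.

Over a localization $R_M$, the element $g$ has a preimage
$\tilde g\in\St(R_M)$. By Theorem~\ref{thm:main} for $R_M[X]$, the elements
$p_i',q_i'$ differ from $\up{\tilde g}{p_i},\up{\tilde g}{q_i}$ by central
factors. Therefore
\[y_\alpha(X)=z_\alpha(X)=\up{\tilde g}{x_\alpha(X)}
\quad\text{in }\St(R_M[X]).\]

Take a relator~\eqref{R1} or~\eqref{R2} with parameters $bT$ and $cT$, where
$b,c\in R$, and replace each $x_\alpha$ by $y_\alpha$. The resulting element
$h(T)\in\St(R[T])$ satisfies $h(0)=1$ and is trivial over every $R_M$. By
Lemma~\ref{lem:lgp}, $h(1)=1$. Hence $x_\alpha(a)\mapsto y_\alpha(a)$ is the
required endomorphism.
\end{proof}

\end{document}
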